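# Cluster expansions: A short proof of the Jansen–Kolesnikov convergence criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Kolesnikov showed that the activity expansions of the correlation functions converge absolutely whenever a system of sign-flipped Kirkwood–Salsburg inequalities has a finite solution, and that the converse holds for non-negative pair potentials. We give a short, self-contained proof of their theorem in full generality. Both implications follow from a single identity for the removal of a root from a graph, without partition schemes or forest-graph equalities. As an application, we obtain a short proof and a slight strengthening of their criterion for abstract polymers.

## 1 Introduction

The Kirkwood–Salsburg equations are among the oldest tools for proving that a cluster expansion converges. Penrose [11] and Ruelle [14] used them for particle systems, and Gruber and Kunz [4] for polymers. Later criteria came from other sources: that of Kotecký and Preiss [7] from an induction, and that of Fernández and Procacci [2] from Penrose's partition of the connected graphs [12]. Bissacot, Fernández and Procacci [1] returned to the equations and replaced the usual contraction argument by a monotone iteration. Jansen [5] developed this approach for Gibbs point processes.

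The theorem of Jansen and Kolesnikov [6, Theorem 2.1] gives the method its general form. For an arbitrary pair potential, every finite non-negative solution of the sign-flipped Kirkwood–Salsburg inequalities dominates the activity expansions. For a non-negative potential, such a solution exists as soon as the expansions converge absolutely. Neumann [10] has since applied the approach to multi-body lattice gases.

The proof in [6], the only proof of the full statement that we know, has two separate combinatorial inputs. The first is a recursion for sums over multi-rooted graphs, quoted from [5]. The second is the alternating sign property of these sums, which is needed for the converse. To obtain it, the authors introduce forest partition schemes, construct one from Penrose's scheme, and prove a forest-graph equality. They also indicate another route, through a sum over set partitions and the known signs of the Ursell functions.

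Our point is that the second input is contained in the first. For a non-negative potential, all terms of the recursion have the same sign, by an induction on the number of vertices. The triangle inequality that proves sufficiency is then an equality, and this proves necessity. We also allow the set of roots to be empty, which absorbs the inhomogeneous term and removes the case distinctions. What remains is one lemma, proved here from the definitions, and one integration.

The individual ingredients are classical, and we claim only the resulting shorter proof. The recursion goes back to Penrose [11] and to Minlos and Poghosyan [8]. The closest versions are [13, Lemma 6.2], which already allows a selection rule and an empty root set, and [5, Lemma 4.1]. The alternating signs of the Mayer coefficients are due to Groeneveld [3], and deriving such signs by induction is an old idea; see [14, Section 4.5] and, for polymers, [9]. Our induction over partial sums is that of [1, 5, 6].

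Section 2 states the theorem and a consequence for abstract polymers. Section 3 contains the complete proof of the theorem. Section 4 proves the polymer criterion and is not needed for the main result.

## 2 Main results

### 2.1 General pair potentials

Let $(\mathbb X,\mathcal X,\lambda)$ be a $\sigma$-finite measure space. Fix a measurable symmetric potential $v:\mathbb X^2\to\mathbb R\cup\{\infty\}$ and a measurable activity $z:\mathbb X\to[0,\infty)$. Put $f=e^{-v}-1$ and $\lambda_z(\mathrm dx)=z(x)\lambda(\mathrm dx)$. We write $[k]=\{1,\dots,k\}$. Empty products equal $1$, an integral over $\mathbb X^0$ is evaluation at the empty tuple, and $0\cdot\infty=0$.

A graph with a distinguished set of vertices, its *roots*, is *root-connected* if every other vertex is joined to a root by a path. Let $\mathcal D_{n,n+k}$ be the set of root-connected simple graphs on $[n+k]$ with root set $[n]$, and let

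$$
\psi_{n,n+k}(x_1,\dots,x_{n+k})=\sum_{G\in\mathcal D_{n,n+k}}\ \prod_{\{i,j\}\in E(G)}f(x_i,x_j).
$$

The activity expansion of the $n$-point correlation function at $\boldsymbol x\in\mathbb X^n$ is

$$
\rho_n(\boldsymbol x;z)=\sum_{k=0}^\infty\frac1{k!}\int_{\mathbb X^k}\psi_{n,n+k}(\boldsymbol x,\boldsymbol y)\,z(x_1)\cdots z(x_n)\,\lambda_z^k(\mathrm d\boldsymbol y).
$$

Let $\tilde\rho_n(\boldsymbol x;z)\in[0,\infty]$ be the same series with $|\psi_{n,n+k}|$ in place of $\psi_{n,n+k}$. *Absolute convergence* means $\tilde\rho_n(\boldsymbol x;z)<\infty$.

A *selection rule* assigns to each non-empty tuple $\boldsymbol x\in\mathbb X^n$ an index $s=s(\boldsymbol x)\in[n]$. We write $\boldsymbol x'$ for $\boldsymbol x$ with its $s$-th entry deleted. On families $\boldsymbol\xi=(\xi_n)_{n\ge1}$ of non-negative measurable functions, the *sign-flipped Kirkwood–Salsburg operator* is

$$
\begin{aligned}
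(\tilde K_z^s\boldsymbol\xi)_n(\boldsymbol x)=z(x_s)\prod_{i\ne s}\bigl(1+f(x_s,x_i)\bigr)\Bigl(&\mathbf 1_{\{n\ge2\}}\,\xi_{n-1}(\boldsymbol x')\\
&+\sum_{k=1}^\infty\frac1{k!}\int_{\mathbb X^k}\prod_{j=1}^k|f(x_s,y_j)|\,\xi_{n-1+k}(\boldsymbol x',\boldsymbol y)\,\lambda^k(\mathrm d\boldsymbol y)\Bigr).
\end{aligned}
$$

**Theorem 2.1** (Jansen–Kolesnikov). *Fix any selection rule $s$, and consider the following statements.*

*(i) There are measurable symmetric functions $\xi_n:\mathbb X^n\to[0,\infty)$, $n\ge1$, such that*

$$
z(x_1)\delta_{n,1}+(\tilde K_z^s\boldsymbol\xi)_n(\boldsymbol x)\le\xi_n(\boldsymbol x)\qquad(n\ge1,\ \boldsymbol x\in\mathbb X^n). \tag{2.1}
$$

*(ii) The series $\rho_n(\boldsymbol x;z)$ converges absolutely for every $n\ge1$ and every $\boldsymbol x\in\mathbb X^n$.*

*Then (i) implies (ii), together with the bound $\tilde\rho_n(\boldsymbol x;z)\le\xi_n(\boldsymbol x)$ for all $n$ and $\boldsymbol x$. If $v\ge0$, then (ii) also implies (i).*

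No stability assumption is made on $v$, and $s$ need not be measurable.

### 2.2 Abstract polymer models

Now let $\mathbb X$ be countable and let $\lambda$ be the counting measure. Let $f(x,y)=-\mathbf 1_{\{x\nsim y\}}$ for a symmetric, reflexive incompatibility relation $\nsim$. For $A\subset\mathbb X$, let $\Gamma(A)$ be the set of polymers incompatible with some element of $A$, and abbreviate $\Gamma(x)=\Gamma(\{x\})$. Let $\mathcal I(A)$ be the family of finite subsets of $A$, including $\varnothing$, whose elements are pairwise compatible. For a function $a$ on $\mathbb X$, write $a^A=\prod_{x\in A}a(x)$.

**Proposition 2.2.** *Let $\mu:\mathbb X\to[0,\infty)$ and $g:\mathbb X\to[1,\infty)$ satisfy $g\le1+\mu g$. Suppose that for every $x\in\mathbb X$ we have $g^{\Gamma(x)}<\infty$ and*

$$
z(x)\sum_{Y\in\mathcal I(\Gamma(x))}\mu^Yg^{\Gamma(Y)}\le\mu(x)\,g^{\Gamma(x)}. \tag{2.2}
$$

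*Then all the expansions converge absolutely and, with $X=\{x_1,\dots,x_n\}$,*

$$
\tilde\rho_n(\boldsymbol x;z)\le\mu^Xg^{\Gamma(X)}\prod_{i<j}\mathbf 1_{\{x_i\sim x_j\}}. \tag{2.3}
$$

The choice $g=1$ is the Fernández–Procacci criterion [2]. The choice $g=e^\mu$ is admissible because $1-\mu\le e^{-\mu}$. It gives [6, Proposition 2.4], where the finiteness assumption is implicit. If $\mu<1$, one may take the larger weight $g=1/(1-\mu)$.

**Example 2.1.** For non-overlapping $2\times2$ squares on $\mathbb Z^2$ and constant $z,\mu,g$, the count in [6, Example 2.1] turns (2.2) into

$$
z\le\frac{\mu g^9}{1+9g^9\mu+(6g^{15}+8g^{16}+2g^{17})\mu^2+8g^{21}\mu^3+g^{25}\mu^4}.
$$

The optimal values reported there are about $0.05727$ for $g=1$ and $0.06083$ for $g=e^\mu$. Taking $\mu=0.104$ and $g=1/(1-\mu)$ gives convergence for $z\le0.06093$.

## 3 A combinatorial lemma. Proof of Theorem 2.1

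In this section tuples may be empty. We write $|\boldsymbol x|$ for the length of a tuple, $\boldsymbol x\boldsymbol y$ for concatenation, and $\boldsymbol y_L=(y_j)_{j\in L}$ for a subtuple in its original order.

### 3.1 Removal of a root. Alternating sign property

For $\boldsymbol x\in\mathbb X^n$ and $\boldsymbol y\in\mathbb X^k$, define

$$
W(\boldsymbol x;\boldsymbol y)=\psi_{n,n+k}(\boldsymbol x\boldsymbol y)\prod_{i=1}^nz(x_i)\prod_{j=1}^kz(y_j).
$$

This function is measurable, and relabelling the roots shows that it is symmetric in $\boldsymbol x$. The only root-connected graph without roots is the graph without vertices, so $W(\varnothing;\boldsymbol y)=\mathbf 1_{\{k=0\}}$. For $n\ge1$, put

$$
\kappa(\boldsymbol x;\boldsymbol y)=z(x_s)\prod_{i\ne s}\bigl(1+f(x_s,x_i)\bigr)\prod_{j=1}^kf(x_s,y_j).
$$

**Lemma 3.1.** *For $n\ge1$, $k\ge0$, $\boldsymbol x\in\mathbb X^n$ and $\boldsymbol y\in\mathbb X^k$,*

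$$
W(\boldsymbol x;\boldsymbol y)=\sum_{L\subset[k]}\kappa(\boldsymbol x;\boldsymbol y_L)\,W(\boldsymbol x'\boldsymbol y_L;\boldsymbol y_{[k]\setminus L}). \tag{3.1}
$$

*If $v\ge0$, every summand becomes non-negative when multiplied by $(-1)^k$.*

*Proof.* A graph $G$ on the $n+k$ vertices is specified by three independent choices: the set $A$ of roots adjacent to $s$, the set $L$ of non-roots adjacent to $s$, and the graph $H$ left after deleting $s$. Take as roots of $H$ the remaining roots of $G$ together with $L$.

Then $G$ is root-connected if and only if $H$ is. Indeed, a path in $G$ from a non-root to a root either avoids $s$, or reaches $s$ from a neighbour of $s$, which is a root of $H$. Conversely, every root of $H$ is a root of $G$ or is adjacent to $s$.

In particular, $A$ is unconstrained. For fixed $L$, the sum over $A$ gives $\prod_{i\ne s}(1+f(x_s,x_i))$. Together with $z(x_s)$ and the edges from $s$ to $L$, this is $\kappa(\boldsymbol x;\boldsymbol y_L)$. The sum over $H$, with the remaining activities, is $W(\boldsymbol x'\boldsymbol y_L;\boldsymbol y_{[k]\setminus L})$. This proves (3.1).

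If $v\ge0$, then $-1\le f\le0$, so $(-1)^{|L|}\kappa(\boldsymbol x;\boldsymbol y_L)\ge0$. We show $(-1)^kW(\boldsymbol x;\boldsymbol y)\ge0$ by induction on $n+k$. This is clear for $n=0$. For $n\ge1$, each $W$ on the right of (3.1) has $n+k-1$ vertices, of which $k-|L|$ are non-roots. Hence every summand is zero or has sign $(-1)^{|L|}(-1)^{k-|L|}=(-1)^k$, and so does the sum. ∎

### 3.2 Kirkwood–Salsburg inequalities. Proof of Theorem 2.1

Abbreviate $\int\mathrm d\boldsymbol y=\sum_{k\ge0}\frac1{k!}\int_{\mathbb X^k}\lambda^k(\mathrm d\boldsymbol y)$. For every measurable $h\ge0$ on pairs of tuples we have the standard identity (compare [14, Section 4.4])

$$
\int\sum_{L\subset[|\boldsymbol y|]}h(\boldsymbol y_L,\boldsymbol y_{[|\boldsymbol y|]\setminus L})\,\mathrm d\boldsymbol y=\iint h(\boldsymbol u,\boldsymbol w)\,\mathrm d\boldsymbol w\,\mathrm d\boldsymbol u. \tag{3.2}
$$

To check it, note that by Tonelli's theorem all subsets $L\subset[k]$ of size $\ell$ contribute the same integral, and that $\frac1{k!}\binom k\ell=\frac1{\ell!\,(k-\ell)!}$.

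*Proof of Theorem 2.1.* Regard a family $(\xi_n)_{n\ge1}$ as one function $\xi$ on tuples, with $\xi(\varnothing)=1$. The left side of (2.1), including the term $z(x_1)\delta_{n,1}$, is then

$$
(K\xi)(\boldsymbol x):=\int|\kappa(\boldsymbol x;\boldsymbol u)|\,\xi(\boldsymbol x'\boldsymbol u)\,\mathrm d\boldsymbol u\qquad(\boldsymbol x\ne\varnothing).
$$

For $N\in\{0,1,2,\dots\}\cup\{\infty\}$, set

$$
S_N(\boldsymbol x)=\int\mathbf 1_{\{|\boldsymbol x|+|\boldsymbol y|\le N\}}\,|W(\boldsymbol x;\boldsymbol y)|\,\mathrm d\boldsymbol y.
$$

These functions are symmetric, and they are measurable by Tonelli's theorem. They satisfy $S_N(\varnothing)=1$ and increase to $S_\infty=\tilde\rho$. Fix $\boldsymbol x\ne\varnothing$. Insert (3.1), use the triangle inequality, and apply (3.2). Since $|\boldsymbol x'|=|\boldsymbol x|-1$, we obtain

$$
S_{N+1}(\boldsymbol x)\le\iint|\kappa(\boldsymbol x;\boldsymbol u)|\,\mathbf 1_{\{|\boldsymbol x'\boldsymbol u|+|\boldsymbol w|\le N\}}\,|W(\boldsymbol x'\boldsymbol u;\boldsymbol w)|\,\mathrm d\boldsymbol w\,\mathrm d\boldsymbol u=(KS_N)(\boldsymbol x). \tag{3.3}
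$$

If $v\ge0$, equality holds in (3.3), because the summands in (3.1) have a common sign.

Suppose (i) holds. Then $S_0\le\xi$, since $S_0$ vanishes on non-empty tuples. If $S_N\le\xi$, then $S_{N+1}\le KS_N\le K\xi\le\xi$ on non-empty tuples, and $S_{N+1}(\varnothing)=\xi(\varnothing)$. By induction, $S_N\le\xi$ for every finite $N$. Therefore $\tilde\rho\le\xi<\infty$, which is (ii) with the stated bound.

Suppose $v\ge0$ and (ii) holds. Then $\tilde\rho$ is finite, measurable and symmetric. Equality in (3.3) at $N=\infty$ says that $\tilde\rho=K\tilde\rho$ on non-empty tuples. So (i) holds with $\xi=\tilde\rho$. ∎

*Remark 3.1.* The bound $\tilde\rho\le\xi$ used neither the symmetry nor the finiteness of $\xi$. For $v\ge0$ and any selection rule, $\tilde\rho$ is therefore the smallest measurable $[0,\infty]$-valued solution of (2.1), whether or not the expansions converge.

## 4 Application to abstract polymer models

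For $g=e^\mu$, the next lemma is equivalent to [6, Lemma 2.5]. Its proof in [6, Appendix A] proceeds through three claims, the last of which adds one polymer at a time. We apply that induction directly to the quantity to be estimated.

**Lemma 4.1.** *Let $\mu$ and $g$ be as in Proposition 2.2, and fix $x\in\mathbb X$. For $B\subset\mathbb X$ with $g^B<\infty$, put*

$$
F(B)=\frac1{g^{\Gamma(x)\cup B}}\sum_{Y\in\mathcal I(\Gamma(x)\setminus B)}\mu^Yg^{\Gamma(Y)\cup B}.
$$

*Then $F(B)\le F(\varnothing)$.*

*Proof.* We show that adding a polymer $q\notin B$ to $B$ does not increase $F$. Write $t(Y)=\mu^Yg^{\Gamma(Y)\cup B}$ for the summands before the addition.

If $q\notin\Gamma(x)$, the range of summation is unchanged. The denominator is multiplied by $g(q)$, and each summand by at most $g(q)$.

If $q\in\Gamma(x)$, the denominator is unchanged and the sets containing $q$ drop out of the sum. The summand of a remaining set $Y$ changes only if $q\notin\Gamma(Y)$. In that case it becomes

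$$
g(q)\,t(Y)\le t(Y)+\mu(q)g(q)\,t(Y)\le t(Y)+t(Y\cup\{q\}),
$$

where the last step uses $q\in\Gamma(q)$ and $g\ge1$. The set $Y\cup\{q\}$ is one of those that dropped out, and it determines $Y$. Hence the sum does not increase.

This proves the claim for finite $B$. For general $B$, take finite sets $B_m\uparrow B$. Fatou's lemma gives $F(B)\le\liminf_mF(B_m)\le F(\varnothing)$. ∎

*Proof of Proposition 2.2.* Let $\xi(\boldsymbol x)$ be the right side of (2.3). It is finite and symmetric, and for $g=e^\mu$ it is the ansatz of [6]. Choose the selection rule $s=1$. If two entries of $\boldsymbol x$ are incompatible, then $(K\xi)(\boldsymbol x)=0$.

Otherwise, put $x=x_1$, $X'=X\setminus\{x\}$ and $B=\Gamma(X')$. The tuples $\boldsymbol u$ that contribute to $(K\xi)(\boldsymbol x)$ are the enumerations of sets $Y\in\mathcal I(\Gamma(x)\setminus B)$, and each such set has $|Y|!$ enumerations. Thus

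$$
(K\xi)(\boldsymbol x)=z(x)\,\mu^{X'}g^{\Gamma(X)}F(B)\le z(x)F(\varnothing)\,\mu^{X'}g^{\Gamma(X)}\le\xi(\boldsymbol x),
$$

because (2.2) says that $z(x)F(\varnothing)\le\mu(x)$. Theorem 2.1 now gives (2.3). ∎

## References

[1] R. Bissacot, R. Fernández, A. Procacci. On the convergence of cluster expansions for polymer gases. *J. Stat. Phys.* 139 (2010), 598–617.

[2] R. Fernández, A. Procacci. Cluster expansion for abstract polymer models. New bounds from an old approach. *Comm. Math. Phys.* 274 (2007), 123–140.

[3] J. Groeneveld. Two theorems on classical many-particle systems. *Phys. Lett.* 3 (1962), 50–51.

[4] C. Gruber, H. Kunz. General properties of polymer systems. *Comm. Math. Phys.* 22 (1971), 133–161.

[5] S. Jansen. Cluster expansions for Gibbs point processes. *Adv. Appl. Probab.* 51 (2019), 1129–1178.

[6] S. Jansen, L. Kolesnikov. Cluster expansions: Necessary and sufficient convergence conditions. *J. Stat. Phys.* 189 (2022); arXiv:2112.13134.

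[7] R. Kotecký, D. Preiss. Cluster expansion for abstract polymer models. *Comm. Math. Phys.* 103 (1986), 491–498.

[8] R. A. Minlos, S. K. Poghosyan. Estimates of Ursell functions, group functions, and their derivatives. *Theor. Math. Phys.* 31 (1977), 408–418.

[9] S. Miracle-Solé. On the convergence of cluster expansions. *Physica A* 279 (2000), 244–249.

[10] J. P. Neumann. A multi-body Dobrushin–Sokal criterion – Part II. arXiv:2606.29404 (2026).

[11] O. Penrose. Convergence of fugacity expansions for fluids and lattice gases. *J. Math. Phys.* 4 (1963), 1312–1320.

[12] O. Penrose. Convergence of fugacity expansions for classical systems. In *Statistical Mechanics: Foundations and Applications*, Benjamin, New York, 1967.

[13] S. Poghosyan, D. Ueltschi. Abstract cluster expansion with applications to statistical mechanical systems. *J. Math. Phys.* 50 (2009), 053509.

[14] D. Ruelle. *Statistical Mechanics: Rigorous Results.* Benjamin, New York, 1969.
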